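\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gr}{\mathcal G\mathrm r}
\newcommand{\GO}{G_{\cO}}
\newcommand{\tG}{\widetilde G}
\newcommand{\Pv}{\mathrm P}
\newcommand{\oH}{\mathrm H}
\newcommand{\pH}{{}^p\mathrm H}
\newcommand{\IC}{\mathcal I_{!*}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Hom}{Hom}
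\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A short proof of the geometric Satake equivalence]{A short proof of the geometric Satake equivalence over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

This paper contains a short proof of the geometric Satake equivalence, in the generality in which it was established by Mirkovi\'c and Vilonen \cite{MV}. A complex connected reductive group $G$ has a dual group $\check G$, the split reductive group scheme over the integers obtained by exchanging roots and coroots. It also has an affine Grassmannian, whose spherical perverse sheaves can be convolved. The equivalence identifies these sheaves with the representations of $\check G$.

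The proof has two halves. One first realizes the sheaves as the representations of some flat affine group scheme $\tG$ over $\Z$, and then shows that $\tG=\check G$. The second half is the delicate one, because nothing in the construction makes $\tG$ of finite type or makes its fibers reduced.

Our main point is that this difficulty is settled by comparing two Hilbert series. The image of $\tG$ in a suitable general linear group has a big cell. The unipotent factor of that cell is flat, so its Hilbert series is the same in every characteristic. The characters of the simple modules show that, modulo $p$, the reduced subscheme of this factor already accounts for the whole series. There is then no room for nilpotents. The outcome is theorem \ref{recognition}, which recognizes a Chevalley scheme from its characters and is proved with textbook facts on algebraic groups.

The equivalence grew out of the Satake isomorphism \cite{Sat} through the work of Lusztig \cite{Lu}, Drinfeld, and Ginzburg \cite{Gi} in characteristic zero. The proof for general coefficients in \cite{MV}, which is written out in \cite{BR}, identifies $\tG$ by means of the theory of quasi-reductive group schemes of Prasad and Yu \cite{PY}. Fakhruddin \cite{Fa} gave a separate proof of the finite generation statement in that theory. Fargues and Scholze \cite[\S VI.11]{FS} take another route: they treat rank one by hand, pass to Levi subgroups by constant term functors, and finish with a closed immersion criterion of Prasad and Yu. A motivic version is proved in \cite{CHS}. The argument below needs no form of the results of \cite{PY} and no reduction to rank one. It treats all primes alike, and a single lemma finds the root datum in every characteristic.

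The first half follows the plan of \cite{MV}, with fewer steps. We need only an upper bound for the dimensions of semi-infinite orbits in Schubert cells, and we get it by counting weights. Flatness of $\tG$ comes from one inequality. One computation shows both that convolution preserves perversity and that the weight functors are monoidal. We do not need equidimensionality, semi-smallness, standard filtrations of projectives, or a geometric construction of duals.

Many ingredients are borrowed. The weight functors, their representability, the computation of the weights of standard sheaves, the use of the Frobenius map, and the passage to the adjoint group all come from \cite{MV}; we reprove what we use. The fusion product is Drinfeld's \cite{BD}. The partition of the convolution space in section \ref{fusion} goes back to \cite{NP}, and testing the exactness of convolution on weight functors is an idea used in \cite{FS}. The closing step of theorem \ref{recognition} is also from \cite{FS}. Inverses are obtained as in \cite[1.20]{DM}. Big cells in schematic closures appear in \cite[\S2.2]{BT}, and the root datum is recovered from the Grothendieck semiring in \cite{Ri}. To our knowledge, theorem \ref{recognition} and its proof by Hilbert series are new.

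Here is the precise result. Let $\kk$ be a Noetherian commutative ring of finite global dimension. Write $\Pv_{\GO}(\Gr,\kk)$ for the category of $G(\C[[z]])$-equivariant perverse sheaves of $\kk$-modules on the affine Grassmannian, and $\Rep(\check G_\kk)$ for the category of representations of $\check G_\kk$ on finitely generated $\kk$-modules. We prove that
\begin{equation}\label{goal}
\begin{gathered}
\text{global cohomology lifts to an equivalence}\\
\text{$\Pv_{\GO}(\Gr,\kk)\to\Rep(\check G_\kk)$ of symmetric monoidal categories.}
\end{gathered}
\end{equation}
As in \cite{MV}, the group scheme $\check G$ is constructed canonically from the sheaves with integer coefficients.

Section \ref{prelim} lists what we take as known. Apart from general sheaf theory, the structure theory of reductive groups and the basic geometry of affine Grassmannians, this consists of two theorems that are also quoted in \cite{MV}. Section \ref{weights} introduces the weight functors and section \ref{proj} represents them. Section \ref{fusion} provides the tensor structure, and section \ref{group} assembles $\tG$. Section \ref{chevalley} is purely algebraic and contains the recognition theorem. Section \ref{ident} applies it.

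\section{\bf Sheaves on the affine Grassmannian}\label{prelim}

In this section we fix notation and state the results that we quote.

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $N$ and $N^-$ be the unipotent radicals of $B$ and of its opposite. We write $X=X_*(T)$, $\Delta$ for the roots, $\check\Delta\subset X$ for the coroots, $W$ for the Weyl group, $w_0$ for its longest element, and $\rho$ for the half sum of the positive roots. For $\mu,\la\in X$, the relation $\mu\le\la$ means that $\la-\mu$ is a sum of positive coroots. Let $\check T$ be the split torus over $\Z$ with character group $X$.

Put $\cO=\C[[z]]$ and $\cK=\C((z))$. We give $\Gr=G_\cK/\GO$ its reduced structure and the classical topology, and we set $L_\nu=z^\nu\GO$ for $\nu\in X$. The following facts are standard; see \cite[\S4.5]{BD} and \cite{Zhu}.
\begin{itemize}
\item The $\GO$-orbits are the $\Gr^\la=\GO L_\la$ with $\la$ dominant, and $L_\nu\in\Gr^\la$ if and only if $\nu\in W\la$. The orbit $\Gr^\la$ has dimension $2\rho(\la)$ and is an affine bundle over a flag variety of $G$. So it is simply connected and has no odd cohomology.
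\item The closure of $\Gr^\la$ is projective, and is the union of the $\Gr^\mu$ with $\mu\le\la$. The connected components of $\Gr$ are indexed by $X/\Z\check\Delta$.
\item The orbits $S_\nu=N_\cK L_\nu$ partition $\Gr$, and so do the orbits $T_\nu=N^-_\cK L_\nu$.
\item Let $K_-$ be the kernel of the evaluation $G(\C[z^{-1}])\to G$ at infinity. The map $K_-\to\Gr$, $g\mapsto gL_0$, is an open immersion, and $N_\cK=(N_\cK\cap K_-)N_\cO$.
\end{itemize}

The letter $Z$ always denotes a closed finite union of $\GO$-orbits. The group $\GO$ acts on $Z$ through a connected group $K=G(\cO/z^r)$. Let $a,p:K\times Z\to Z$ be the action and the projection. We call a bounded constructible complex $\cA$ on $Z$ \emph{equivariant} if $a^*\cA\cong p^*\cA$. Its perverse cohomology sheaves are then equivariant. The equivariant perverse sheaves form a full subcategory $\Pv_Z(\kk)$ of the perverse sheaves on $Z$, closed under subquotients. The union of these categories is $\Pv(\kk)=\Pv_{\GO}(\Gr,\kk)$. See \cite{BBD,Ac} for these generalities. All direct and inverse images are derived.

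For the inclusion $j:\Gr^\la\to\Gr$ we put
\[
\mathcal I_!(\la,\kk)=\pH^0\bigl(j_!\kk[2\rho(\la)]\bigr),\qquad
\mathcal I_*(\la,\kk)=\pH^0\bigl(j_*\kk[2\rho(\la)]\bigr),
\]
and we let $\IC(\la,\kk)$ be the image of the first in the second. Over a field, objects of $\Pv(\kk)$ have finite length and the simple ones are the $\IC(\la,\kk)$.

The first quoted theorem is Braden's hyperbolic localization \cite[Theorem 1 and \S3]{Br}, in the following special case.

\begin{thm}\label{braden}
Let $\Gm$ act linearly on a projective space $\mathbb P$. Let $\cA$ be a $\Gm$-equivariant constructible complex of $\kk$-modules whose support contains finitely many fixed points, and let $y$ be one of them. Let $\mathbb P^+$ and $\mathbb P^-$ be the sets of $x$ such that $s\cdot x\to y$ as $s\to0$, respectively as $s\to\infty$. Then $\oH^*_c(\mathbb P^+,\cA)\cong\oH^*_{\mathbb P^-}(\mathbb P,\cA)$, naturally in $\cA$.
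\end{thm}

The second is parity vanishing \cite[\S11]{Lu}.

\begin{thm}\label{parity}
Over a field of characteristic zero, the stalks of $\IC(\la,\kk)$ lie in degrees congruent to $2\rho(\la)$ modulo $2$.
\end{thm}

\begin{cor}\label{semisimple}
Over a field of characteristic zero, $\Pv(\kk)$ is semisimple, and $\mathcal I_!(\la,\kk)=\IC(\la,\kk)$.
\end{cor}

\begin{proof}
Let $\cA,\cA'$ be simple objects on the same component of $\Gr$, and let $j$ be the inclusion of an orbit. By theorem \ref{parity} and duality, $j^*\cA$ and $j^!\cA'$ have constant cohomology sheaves in degrees of one and the same parity. The orbit has no odd cohomology, so $\Hom(j^*\cA,j^!\cA'[1])=0$. Induction on the orbits gives $\Hom(\cA,\cA'[1])=0$. The last assertion follows because $\mathcal I_!(\la,\kk)$ has no quotient supported on the boundary of $\Gr^\la$.
\end{proof}

\section{\bf The weight functors}\label{weights}

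We now decompose global cohomology into weight spaces. The geometry that we need can be read off from one map to projective space.

Consider the $W$-invariant form $(\nu,\eta)=\sum_{\alpha\in\Delta}\alpha(\nu)\alpha(\eta)$ on $X$. Since $\rho$ vanishes on its radical, there are $\xi\in X$ and $c>0$ with $(\xi,\nu)=c\rho(\nu)$ for all $\nu$. As $2(\xi,\check\alpha)=(\check\alpha,\check\alpha)\,\alpha(\xi)$, the cocharacter $\xi$ is dominant and regular. Let $\Gm$ act on $\Gr$ through $\xi$. Points of $S_\nu$ tend to $L_\nu$ as $s\to0$, and points of $T_\nu$ tend to $L_\nu$ as $s\to\infty$. In particular the $L_\nu$ are the only fixed points.

Suppose that $Z$ is connected, and take $r$ large. To $g\GO\in Z$ attach the subspace $\Ad(g)\mathfrak g_\cO/z^r\mathfrak g_\cO$ of $z^{-r}\mathfrak g_\cO/z^r\mathfrak g_\cO$. Pl\"ucker coordinates give an equivariant morphism $\Psi:Z\to\mathbb P(V)$. It is injective. Indeed, if $g\GO$ and $h\GO$ have the same image and $g^{-1}h\in\GO z^\la\GO$, then all roots vanish on $\la$; as $\la\in\Z\check\Delta$, we get $\la=0$. Thus $\Psi$ is a homeomorphism onto its image. In the subspace attached to $L_\nu$ the root $\alpha$ has multiplicity $r-\alpha(\nu)$. Hence
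\begin{equation}\label{plucker}
\text{$\Gm$ acts on the line $\Psi(L_\nu)$ with weight $-c\rho(\nu)$.}
\end{equation}

\begin{lem}\label{dimension}
{\rm(a)} Let $Z$ be connected. The union $Z_m$ of the sets $S_\nu\cap Z$ with $\rho(\nu)\le m$ is closed. Those with $\rho(\nu)=m$ are open and closed in $Z_m-Z_{m-1}$. The same holds for the $T_\nu$, with $-\rho$ in place of $\rho$.

{\rm(b)} If $S_\nu$ or $T_\nu$ meets $\Gr^\la$, then $L_\nu\in\overline{\Gr^\la}$. Moreover,
\[
\dim(S_\nu\cap\Gr^\la)\le\rho(\la+\nu),\qquad \dim(T_\nu\cap\Gr^\la)\le\rho(\la-\nu).
\]
\end{lem}

\begin{proof}
The limit of a point of $\mathbb P(V)$ as $s\to0$ is its component of lowest weight. By \eqref{plucker}, $Z_m$ is therefore the preimage of $\mathbb P(V_{\ge-cm})$. On $Z_m-Z_{m-1}$ the limit map is given by a linear projection, so it is continuous, and it has finite image. This proves (a) for the $S_\nu$.

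The first claim in (b) follows by taking limits. Let $Y$ be the closure of $S_\nu\cap\Gr^\la$. A fixed point $L_\eta\in Y$ satisfies $\eta\ge w_0\la$, and $\rho(\eta)\le\rho(\nu)$ by (a). So at most $\rho(\la+\nu)+1$ weights occur at the fixed points of $Y$. For each of these weights choose a linear form on the corresponding weight space of $V$ which is nonzero at the fixed points of that weight. The common zero locus of these forms in $Y$ is closed and $\Gm$-stable and has no fixed point, so it is empty. Thus $\Psi(Y)$ misses an intersection of at most $\rho(\la+\nu)+1$ hyperplanes, and $\dim Y\le\rho(\la+\nu)$. The $T_\nu$ are handled in the same way, using $s\to\infty$.
\end{proof}

Put $F_\nu(\cA)=\oH_c^{2\rho(\nu)}(S_\nu,\cA)$ and $F=\bigoplus_\nu F_\nu$.

\begin{thm}\label{weightfunctors}
Let $\cA\in\Pv(\kk)$.

{\rm(a)} The modules $\oH^i_c(S_\nu,\cA)$ and $\oH^i_{T_\nu}(\Gr,\cA)$ are naturally isomorphic, and they vanish for $i\ne2\rho(\nu)$.

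{\rm(b)} If $\Gr^\la$ is open in the support of $\cA$, then $F_\la(\cA)$ and $F_{w_0\la}(\cA)$ are both isomorphic to the nonzero module $\oH^{-2\rho(\la)}(\cA_{L_\la})$.

{\rm(c)} The functor $F$ is exact and faithful, and $F\cong\oH^*(\Gr,-)$.
\end{thm}

\begin{proof}
We may assume that $\cA$ lives on a connected $Z$. The isomorphism in (a) is theorem \ref{braden} for $\Psi_*\cA$. Let $j$ be the inclusion of an orbit $\Gr^\la$. The complex $j^*\cA$ lies in degrees $\le-2\rho(\la)$, so by lemma \ref{dimension} its compactly supported cohomology on $S_\nu\cap\Gr^\la$ lies in degrees $\le2\rho(\nu)$. The complex $j^!\cA$ has constant cohomology sheaves in degrees $\ge-2\rho(\la)$, and $T_\nu\cap\Gr^\la$ has codimension at least $\rho(\la+\nu)$ in the manifold $\Gr^\la$. So the cohomology of $j^!\cA$ with supports in $T_\nu\cap\Gr^\la$ lies in degrees $\ge2\rho(\nu)$. Filtering by orbits proves (a).

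In the situation of (b), lemma \ref{dimension} shows that $S_{w_0\la}$ and $T_\la$ meet the support only inside $\Gr^\la$, and there only in the points $L_{w_0\la}$ and $L_\la$. So the two weight spaces are a stalk and a costalk of the constant sheaf $\cA|_{\Gr^\la}$.

By (a), $F$ is exact. By (b), it kills no nonzero object, so it is faithful. Finally, $\oH_c^*(Z_m-Z_{m-1},\cA)$ is $\bigoplus_{\rho(\nu)=m}F_\nu(\cA)$, placed in degree $2m$, and $m$ runs through a coset of $\Z$. The long exact sequences therefore identify this sum with $\oH^{2m}(Z,\cA)$ and show that there is no other cohomology.
\end{proof}

Applying (a) to the perverse cohomology sheaves, we obtain:

\begin{cor}\label{criterion}
For an equivariant complex $\cA$ we have $\oH_c^{2\rho(\nu)+i}(S_\nu,\cA)=F_\nu(\pH^i\cA)$. In particular, $\cA$ is perverse if each $\oH^*_c(S_\nu,\cA)$ is concentrated in degree $2\rho(\nu)$.
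\end{cor}

\begin{prop}\label{characters}
{\rm(a)} The module $F_\nu(\mathcal I_!(\la,\kk))$ is free, of a rank that does not depend on $\kk$.

{\rm(b)} If $\kk$ is a field, then $\dim F_{w\nu}(\cA)=\dim F_\nu(\cA)$ for all $\cA\in\Pv(\kk)$ and $w\in W$.
\end{prop}

\begin{proof}
By corollary \ref{criterion}, the module in (a) is $\oH_c^{2\rho(\la+\nu)}(S_\nu\cap\Gr^\la,\kk)$. By lemma \ref{dimension}, it has a basis indexed by the irreducible components of dimension $\rho(\la+\nu)$.

A variety with a $\Gm$-action has the same Euler characteristic as its fixed locus. So $S_\nu\cap\Gr^\la$ has Euler characteristic $1$ if $\nu\in W\la$, and $0$ otherwise. Summing over the orbits, we find that $\dim F_\nu(\cA)$ is the absolute value of the Euler characteristic of the stalk $\cA_{L_\nu}$. This depends only on $W\nu$.
\end{proof}

\section{\bf Projective objects and change of rings}\label{proj}

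In this section we describe $\Pv_Z(\kk)$, for all $\kk$ at once, by means of one ring that is free of finite rank over $\Z$.

Call $\cA\in\Pv(\kk)$ \emph{free} if $F(\cA)$ is a free $\kk$-module. For $\cA\in\Pv(\Z)$ put $\cA_\kk=\pH^0(\kk\otimes^L_\Z\cA)$. Corollary \ref{criterion} shows that $F(\cA_\kk)=\kk\otimes F(\cA)$, and that $\cA_\kk=\kk\otimes^L_\Z\cA$ when $\cA$ is free.

\begin{prop}\label{represent}
The functor $F$ on $\Pv_Z(\Z)$ is represented by an object $P_Z$, with a universal element $u\in F(P_Z)$. The pair $((P_Z)_\kk,1\otimes u)$ represents $F$ on $\Pv_Z(\kk)$.
\end{prop}

\begin{proof}
Extend the constant sheaf on $T_\nu\cap Z$ by zero, and form the equivariant complex
\[
Q(\kk)=\bigoplus_{L_\nu\in Z}a_!\,p^!\,\kk_{T_\nu\cap Z}[-2\rho(\nu)].
\]
For $\cA\in\Pv_Z(\kk)$ we have $a^!\cA\cong p^!\cA$. Adjunction and theorem \ref{weightfunctors}(a) give
\[
\Hom(Q(\kk),\cA[i])=\bigoplus_\nu\oH^{2\rho(\nu)+i}_{K\times T_\nu}(K\times Z,p^*\cA)=\oH^i(K,F(\cA)).
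\]
This is zero for $i<0$ and is $F(\cA)$ for $i=0$. Taking for $\cA$ the top perverse cohomology sheaf of $Q(\kk)$, we see that $Q(\kk)$ lies in perverse degrees $\le0$. Hence $\pH^0Q(\kk)$ represents $F$. Put $P_Z=\pH^0Q(\Z)$. Since $Q(\kk)=\kk\otimes^L_\Z Q(\Z)$ and the tensor product is right exact, $\pH^0Q(\kk)=(P_Z)_\kk$.

The element $u$ generates $F(P_Z)$ over $\End(P_Z)$, so $1\otimes u$ generates $F((P_Z)_\kk)$ over the finite $\kk$-algebra $\End((P_Z)_\kk)$. This module is free of rank one, so any generator is a basis. Therefore $1\otimes u$ is universal too.
\end{proof}

Let $E_Z$ be the ring of endomorphisms of the functor $F$ on $\Pv_Z(\Z)$. By Yoneda's lemma it is opposite to $\End(P_Z)$, and $e\mapsto eu$ identifies it with $F(P_Z)$. Evaluation at $1\otimes u$ shows that the ring homomorphism $\kk\otimes\End(P_Z)\to\End((P_Z)_\kk)$ is bijective. As $F$ is exact and faithful and takes finitely generated values, $(P_Z)_\kk$ is projective, and every object of $\Pv_Z(\kk)$ is a quotient of a finite sum of copies of it. Consequently,
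\begin{equation}\label{modules}
\text{$F$ identifies $\Pv_Z(\kk)$ with the finitely generated $\kk\otimes E_Z$-modules.}
\end{equation}
Under this identification $\cA\mapsto\cA_\kk$ is extension of scalars, because every element of $F(\cA)$ is the image of $u$ under a morphism $P_Z\to\cA$.

Let $Y\subset Z$ be a smaller closed union of orbits. The largest quotient of $(P_Z)_\kk$ supported on $Y$ represents $F$ on $\Pv_Y(\kk)$, so it is $(P_Y)_\kk$. In particular the restriction map $E_Z\to E_Y$ is surjective.

\begin{prop}\label{free}
The abelian group $E_Z$ is free of finite rank.
\end{prop}

\begin{proof}
Let $\ka$ be a field. By proposition \ref{characters}, the number $d_\la=\dim F(\mathcal I_!(\la,\ka))$ does not depend on $\ka$. By Verdier duality and $F\cong\oH^*$, it is also the dimension of $F(\mathcal I_*(\la,\ka))$.

Let $\Gr^\la$ be open in $Z$, with complement $Y$. On $\Gr^\la$ the sheaf $(P_Z)_\ka$ is constant, of rank $\dim\Hom((P_Z)_\ka,\mathcal I_*(\la,\ka))=d_\la$. So adjunction gives an exact sequence
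\[
\mathcal I_!(\la,\ka)^{\oplus d_\la}\to(P_Z)_\ka\to(P_Y)_\ka\to0.
\]
By induction,
\[
\dim(\ka\otimes E_Z)\le\sum_{\Gr^\la\subset Z}d_\la^2.
\]
For $\ka=\Q$ equality holds, since $(P_Z)_\Q=\bigoplus\IC(\la,\Q)^{\oplus d_\la}$ by corollary \ref{semisimple}. Thus $\dim(\mathbb F_p\otimes E_Z)\le\dim(\Q\otimes E_Z)$ for every prime $p$, and the finitely generated group $E_Z$ has no torsion.
\end{proof}

It follows that every object of $\Pv(\kk)$ is a quotient of a free one.

\section{\bf Convolution and fusion}\label{fusion}

In this section we make $\Pv(\kk)$ a symmetric monoidal category and $F$ a symmetric monoidal functor. We use the Beilinson--Drinfeld Grassmannians of the affine line; see \cite[\S5.3]{BD} and \cite[\S3.1]{Zhu}.

The space $\pi:\Gr_n\to\A^n$ classifies a point $x=(x_1,\dots,x_n)$ together with a $G$-bundle $\cE$ on $\A^1$ trivialized away from the $x_i$. Its fiber over $x$ is a product of copies of $\Gr$, one for each distinct $x_i$. The space $\widetilde\Gr_n$ classifies $x$ together with a chain of bundles $\cE_0,\dots,\cE_n$, with $\cE_0$ trivial, and isomorphisms between $\cE_{i-1}$ and $\cE_i$ away from $x_i$. Keeping only $\cE_n$ defines an ind-proper map $m:\widetilde\Gr_n\to\Gr_n$. Over the set $U\subset\A^n$ where the $x_i$ are distinct, $m$ is an isomorphism and both spaces are $U\times\Gr^n$. Over $x=0$ it is the multiplication map $G_\cK\times_{\GO}\dots\times_{\GO}\Gr\to\Gr$.

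A trivialization of $\cE_{i-1}$ on the formal disc at $x_i$ turns the $i$th step of the chain into a point of $\Gr$. So a $\GO^n$-equivariant perverse sheaf $\cC$ on $\Gr^n$ defines, by pullback and descent, a complex $\widetilde\cC$ on $\widetilde\Gr_n$. We put $\Phi(\cC)=m_*\widetilde\cC$. Over $U$ it is $\kk_U\boxtimes\cC$. For $\cA_1,\dots,\cA_n\in\Pv(\kk)$ we take
\begin{equation}\label{box}
\cC=\pH^0(\cA_1\boxtimes^L\dots\boxtimes^L\cA_n)
\end{equation}
and write $\Phi(\cA_1,\dots,\cA_n)$ for $\Phi(\cC)$. The restriction of this complex to the fiber over $0$ is the usual convolution product $\cA_1*\dots*\cA_n$. By the K\"unneth formula and corollary \ref{criterion} for the group $G^n$,
\begin{equation}\label{kunneth}
F_{(\nu_1,\dots,\nu_n)}(\cC)=F_{\nu_1}(\cA_1)\otimes\dots\otimes F_{\nu_n}(\cA_n),
\end{equation}
and the truncation in \eqref{box} is unnecessary when the $\cA_i$ are free.

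The space $\widetilde\Gr_n$ has explicit charts. Let $O_\nu=z^\nu K_-$. This is a set of Laurent polynomial loops, and we also regard it as an open subset of $\Gr$. As such it contains $S_\nu=z^\nu(N_\cK\cap K_-)$. For $\underline\nu\in X^n$, define
\begin{equation}\label{chart}
\A^n\times O_{\nu_1}\times\dots\times O_{\nu_n}\to\widetilde\Gr_n
\end{equation}
by sending $(x,g_1,\dots,g_n)$ to the chain of trivial bundles whose $i$th step is $g_i(z-x_i)$. Since $\widetilde\Gr_n$ is an iterated $\Gr$-bundle over $\A^n$, these maps are open immersions and cover it. In each chart $\widetilde\cC$ is $\kk_{\A^n}\boxtimes\cC$. The images $\widetilde S_{\underline\nu}$ of the sets $\A^n\times\prod S_{\nu_i}$ form a partition of $\widetilde\Gr_n$: the first step of a chain determines $\nu_1$ and $g_1$, then the second determines $\nu_2$ and $g_2$, and so on.

If a point $(x,\cE)$ of $\Gr_n$ has its components in $S_{\mu_1},\dots,S_{\mu_l}$, put $\deg\cE=\sum\mu_j$. On $\widetilde S_{\underline\nu}$ we have $\deg\cE_i=\nu_1+\dots+\nu_i$.

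\begin{lem}\label{semicontinuity}
For a dominant character $\eta$ of $T$, the subsets $\{\eta(\deg\cE)\le l\}$ of $\Gr_n$ are closed.
\end{lem}

\begin{proof}
A vector of highest weight $\eta$ defines a rational section of the vector bundle associated to $\cE$. It has no zeros or poles away from the $x_i$, and its total order of vanishing is $-\eta(\deg\cE)$. On a subvariety of $\Gr_n$ of finite type, multiply it by a power of $\prod(z-x_i)$ to make it regular. Its zero scheme is then finite over the subvariety, so the length of the fibers is upper semicontinuous.
\end{proof}

Hence $S^n_\nu=\{\deg\cE=\nu\}$ is locally closed in $\Gr_n$. Its fiber over $0$ is $S_\nu$. Its fiber over a point of $U$ is the topological disjoint union of the products $\prod S_{\nu_i}$ with $\sum\nu_i=\nu$.

\begin{prop}\label{constant}
The complex $\pi_!(\Phi(\cC)|_{S^n_\nu})$ is a constant sheaf on $\A^n$, placed in degree $2\rho(\nu)$.
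\end{prop}

\begin{proof}
By proper base change, this complex is the direct image with compact supports of $\widetilde\cC$ from $m^{-1}(S^n_\nu)$. That set is the union of the $\widetilde S_{\underline\nu}$ with $\sum\nu_i=\nu$, and only finitely many of them meet the support. Let $\eta$ run through a basis of $X^*(T)\otimes\Q$ made of dominant characters, and order the $\underline\nu$ lexicographically by the numbers $\eta(\nu_1+\dots+\nu_i)$. By lemma \ref{semicontinuity}, this gives a filtration by closed subsets whose successive differences are the $\widetilde S_{\underline\nu}$. By the chart \eqref{chart} and theorem \ref{weightfunctors} for $G^n$, the piece $\widetilde S_{\underline\nu}$ contributes the constant sheaf $F_{\underline\nu}(\cC)$ in degree $2\rho(\nu)$. An iterated extension of constant sheaves on $\A^n$ is locally constant, and hence constant.
\end{proof}

Take the stalk at $0$. By corollary \ref{criterion}, the equivariant complex $\cA_1*\dots*\cA_n$ is perverse. Now compare this stalk with the stalks over $U$, using \eqref{kunneth}. We obtain a natural isomorphism of $X$-graded modules
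\begin{equation}\label{tau}
\tau:F(\cA_1*\dots*\cA_n)\xrightarrow{\ \sim\ }F(\cA_1)\otimes\dots\otimes F(\cA_n).
\end{equation}
In particular, convolution is right exact in each variable. For free objects of $\Pv(\Z)$ no truncation occurs, so convolution and $\tau$ commute with $\cA\mapsto\cA_\kk$.

\begin{thm}\label{tensor}
Convolution makes $\Pv(\kk)$ a symmetric monoidal category, and $(F,\tau)$ is a symmetric monoidal functor to $X$-graded $\kk$-modules.
\end{thm}

\begin{proof}
We recall the constraints and check that $\tau$ carries them to the usual constraints for modules. The coherence axioms then hold because $F$ is faithful.

The unit is the skyscraper sheaf $\delta$ at $L_0$. The complexes $\Phi(\delta,\cA)$ and $\Phi(\cA,\delta)$ are obtained from $\Phi(\cA)$ by adding an idle point, so $\tau$ respects the unit.

For associativity, assume first that $\cA_1,\cA_2,\cA_3$ are free. Forgetting $\cE_1$ and using proper base change, we identify the restriction of $\Phi(\cA_1,\cA_2,\cA_3)$ to the plane $x_1=x_2$ with $\Phi(\cA_1*\cA_2,\cA_3)$. At the origin this is the usual isomorphism $\cA_1*\cA_2*\cA_3\cong(\cA_1*\cA_2)*\cA_3$. Where $x_3\notin\{x_1,x_2\}$, the same complex is $\Phi(\cA_1,\cA_2)\boxtimes^L\Phi(\cA_3)$. Now move in the constant sheaf of proposition \ref{constant} from $(0,0,0)$ to $(0,0,1)$, and from there into $U$. This shows that the threefold $\tau$ equals $(\tau\otimes1)\circ\tau$. In the same way it equals $(1\otimes\tau)\circ\tau$, which is the required compatibility. The constraint and its compatibility pass to quotients of free objects, and so to all objects. Indeed, as $F$ is exact and faithful, a linear map $F(\cA)\to F(\cA')$ comes from a morphism as soon as its composite with an epimorphism onto $\cA$ does.

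For commutativity let $\Phi=\Phi(\cA_1,\cA_2)$, and let $i$ be the inclusion of the locus $x_1=x_2$. In the charts \eqref{chart} the complex $\widetilde\cC$ is constant along $\A^2$. So the class of the diagonal gives an isomorphism $i^*\widetilde\cC[-2]\cong i^!\widetilde\cC$. Since $m$ is proper,
\[
i^!\Phi[2]\cong i^*\Phi\cong\kk_{\A^1}\boxtimes(\cA_1*\cA_2).
\]
Thus $i^*\Phi[2]$ lies in perverse degree $-1$ and $i^!\Phi[2]$ lies in perverse degree $1$. By \cite[1.4.24]{BBD}, $\Phi[2]$ is the intermediate extension of its restriction to the locus over $U$. Let $\sigma$ be the involution of $\Gr_2$ exchanging $x_1$ and $x_2$. The evident isomorphism $\Phi(\cA_1,\cA_2)\cong\sigma^*\Phi(\cA_2,\cA_1)$ over $U$ therefore extends uniquely. At the origin it gives Drinfeld's isomorphism $\cA_1*\cA_2\cong\cA_2*\cA_1$.

As $\sigma$ preserves $S^2_\nu$, the effect of this isomorphism on $F$ can be computed over $U$. On $F_{\nu_1}(\cA_1)\otimes F_{\nu_2}(\cA_2)$ it is the flip, multiplied by the Koszul sign $(-1)^{2\rho(\nu_1)\cdot2\rho(\nu_2)}$. This sign depends only on the components of $\Gr$ that contain $L_{\nu_1}$ and $L_{\nu_2}$. As usual, the commutativity constraint is defined to be Drinfeld's isomorphism multiplied by this sign. Then $\tau$ carries it to the flip.
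\end{proof}

\section{\bf The group scheme}\label{group}

We now put the rings $E_Z$ together.

\begin{prop}\label{tannaka}
There are a flat affine group scheme $\tG$ over $\Z$ and a homomorphism $\check T\to\tG$ such that, for every $\kk$, the functor $F$ is a symmetric monoidal equivalence $\Pv(\kk)\to\Rep(\tG_\kk)$, and $F_\nu$ is the $\nu$-weight space of $\check T$.
\end{prop}

\begin{proof}
By section \ref{proj}, the duals $E_Z^*$ are coalgebras, free over $\Z$, and the transition maps between them are split injections. Their union $C$ is a flat coalgebra. The coaction on a finitely generated $\kk\otimes C$-comodule factors through some $\kk\otimes E_Z^*$. So by \eqref{modules}, $F$ identifies $\Pv(\kk)$ with the category of such comodules.

Given $Z$ and $Z'$, choose $Z''$ containing the supports of all $\cA*\cA'$ with $\cA\in\Pv_Z(\kk)$ and $\cA'\in\Pv_{Z'}(\kk)$. Define
\[
\mu:E_{Z''}\to F(P_Z*P_{Z'})=E_Z\otimes E_{Z'},\qquad\mu(e)=e\cdot(u\otimes u).
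\]
Every pure tensor in $F(\cA)\otimes F(\cA')$ is the image of $u\otimes u$ under a morphism
\[
(P_Z*P_{Z'})_\kk=(P_Z)_\kk*(P_{Z'})_\kk\to\cA*\cA'.
\]
Hence, for every $\kk$, the element $e$ acts on $F(\cA*\cA')=F(\cA)\otimes F(\cA')$ as $\mu(e)$. In particular $\mu$ is a ring homomorphism. By theorem \ref{tensor}, the maps $\mu$ are coassociative and cocommutative, with counit given by the action on $F(\delta)=\Z$. Dually, $C$ is a commutative bialgebra. So $\tG=\Spec C$ is a flat affine monoid, and $F$ is a symmetric monoidal equivalence with $\Rep(\tG_\kk)$. The grading of $F$ is compatible with $\tau$, so it defines the homomorphism from $\check T$.

It remains to find inverses. Suppose that $\cA\in\Pv(\Z)$ and $F(\cA)\cong\Z$. If $\Gr^\la$ is open in the support of $\cA$, then theorem \ref{weightfunctors}(b) shows that $\la=w_0\la$ is the only weight of $F(\cA)$. So $\Gr^\la$ is a point and $\cA$ is the skyscraper sheaf at $L_\la$. Its convolution with the skyscraper sheaf at $L_{-\la}$ is $\delta$. Thus every representation of $\tG$ that is free of rank one is invertible.

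A point of $\tG$ over a ring $S$ is a compatible family of elements $g_Z\in S\otimes E_Z$, with counit $1$, such that $\mu(g_{Z''})=g_Z\otimes g_{Z'}$. Applying the previous paragraph to the top exterior power of the representation $E_Z$, we see that multiplication by $g_Z$ has invertible determinant. So $g_Z$ is a unit, and the family $(g_Z^{-1})$ is the inverse point.
\end{proof}

\section{\bf Recognizing a Chevalley scheme}\label{chevalley}

No sheaves appear in this section. Here $\tG$ is any flat affine group scheme over $\Z$ with a homomorphism $\check T\to\tG$, and $\ka$ is any algebraically closed field. Modules are finitely generated, and their characters are taken with respect to $\check T$. We say that a module has \emph{leading weight} $\la$ if its character is $W$-invariant and has the form $e^\la+\sum_{\nu<\la}n_\nu e^\nu$.

\begin{thm}\label{recognition}
Assume that every root $\alpha\in\Delta$ is a primitive vector of $X^*(T)$, and that the following conditions hold for all $\ka$.
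\begin{enumerate}
\item[(i)] For each dominant $\la$ there is a $\tG$-module $V(\la)$, free over $\Z$, with leading weight $\la$.
\item[(ii)] The simple $\tG_\ka$-modules can be listed as $L(\la)$, for $\la$ dominant, in such a way that $L(\la)$ has leading weight $\la$.
\item[(iii)] A $\tG_\ka$-module on which $\check T_\ka$ acts trivially is trivial.
\item[(iv)] If $\ka$ has characteristic zero, all $\tG_\ka$-modules are semisimple.
\end{enumerate}
Then $\tG$ is a split reductive group scheme over $\Z$, with maximal torus $\check T$ and root datum dual to that of $G$.
\end{thm}

The proof takes up the rest of the section. Choose generators $\la_1,\dots,\la_r$ of the monoid of dominant elements of $X$, and put $M=\bigoplus V(\la_i)$. Every dominant $\la$ is the leading weight of a tensor product of copies of the $V(\la_i)$. Hence
\begin{equation}\label{generate}
\text{the characters of the $V(\la_i)$ generate the ring $\Z[X]^W$,}
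\end{equation}
and every $L(\la)$ is a composition factor of such a tensor product over $\ka$.

Let $H$ be the schematic image of $\tG$ in $\GL(M)$, so that $\Z[H]$ is the image of $\Z[\GL(M)]$ in $\Z[\tG]$. It is a flat closed subgroup scheme of $\prod\GL(V(\la_i))$. It contains $\check T$ as a closed subgroup, because the $\la_i$ generate $X$. We will show that $H$ is reductive and that $\tG=H$.

Let $I\subset H_\ka$ be the schematic image of $\tG_\ka$; we do not yet know that it is all of $H_\ka$. Since $\ka[I]\subset\ka[\tG_\ka]$, the $I$-modules form a full subcategory of the $\tG_\ka$-modules, closed under subquotients. The torus acts trivially on the regular representation of $\pi_0(I)$, so $I$ is connected by (iii). Let $R$ be the quotient of $I_\red$ by its unipotent radical. It is a connected reductive group containing $\check T_\ka$.

\begin{lem}\label{roots}
The torus $\check T_\ka$ is maximal in $R$, and the root datum of $R$ is dual to that of $G$.
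\end{lem}

\begin{proof}
In characteristic zero $I=I_\red$, and we put $q=1$. In characteristic $p$ the group $I$ is defined over $\mathbb F_p$, and a high enough power of its Frobenius endomorphism maps it onto $I_\red$; let $q$ be the corresponding power of $p$. In both cases we obtain a surjection $I\to R$ which is $t\mapsto t^q$ on $\check T_\ka$. Pulling back along it takes distinct simple $R$-modules to distinct simple $\tG_\ka$-modules, and multiplies the weights by $q$. By (ii), the characters of the simple $R$-modules are therefore $W$-invariant and linearly independent. So the Grothendieck ring $K(R)$ embeds in $\Z[X]^W$. The composition factors of $V(\la_i)_\ka$ under $I_\red$ are $R$-modules, so by \eqref{generate} this embedding is onto.

On the other hand, $K(R)=\Z[X^*(T')]^{W_R}$, where $T'\supset\check T_\ka$ is a maximal torus of $R$ and $W_R$ is its Weyl group. Comparing transcendence degrees gives $T'=\check T_\ka$. Then $\Z[X]^{W_R}=\Z[X]^W$, and $W_R=W$ by Galois theory.

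The two root data thus have the same reflections. Let $\beta$ be a root of $R$ with the same reflection as $\check\alpha\in\check\Delta$. Then $\beta=b\check\alpha$ for some $b\in\Q$, and the coroot of $\beta$ is $\alpha/b$. Now $\beta$ is a weight of $\bigoplus\End(V(\la_i))$, so it lies in $\Z\check\Delta$. Since $\check\alpha$ belongs to a basis of that lattice, $b\in\Z$. Since $\alpha$ is primitive, $1/b\in\Z$. Hence $b=\pm1$.
\end{proof}

Take $\ka=\overline\Q$ for a moment. Then $I=H_\ka$, as $\ka$ is flat over $\Z$. Every simple $\tG_\ka$-module is an $I$-module, so by (iv) every module is, and $\tG_\ka=I$. By (iv) again, $I$ has no unipotent radical. Thus
\begin{equation}\label{generic}
\text{$\tG_{\overline\Q}=H_{\overline\Q}$ is connected reductive, with root datum dual to that of $G$.}
\end{equation}

Grade $M$ by the cocharacter $2\rho$ of $\check T$. Let $D\subset\GL(M)$ be the subgroup preserving the grading. Let $U^+$ and $U^-$ be the subgroups of elements $g$ such that $g-1$ strictly raises, respectively lowers, degrees. Multiplication identifies $U^-\times D\times U^+$ with an affine open subscheme $\Omega$ of $\GL(M)$. Put $H^\pm=H\cap U^\pm$. Conjugation by $2\rho$ grades the rings $\Z[U^\pm]$ and $\Z[H^\pm]$. We choose the signs so that the coordinates on $U^\pm$ have positive degree.

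\begin{lem}\label{bigcell}
We have $H\cap\Omega=H^-\times\check T\times H^+$. For every $\ka$, the graded rings $\ka[H^\pm_\ka]$ have Hilbert series
\[
h(s)=\prod_{\check\alpha>0}\bigl(1-s^{2\rho(\check\alpha)}\bigr)^{-1}.
\]
\end{lem}

\begin{proof}
Let $\check N^-\check T_{\overline\Q}\check N^+$ be the big cell of the reductive group \eqref{generic}. It lies in $\Omega$, and $\check N^\pm\subset U^\pm$. It is schematically dense in $H\cap\Omega$, because that scheme is flat and its geometric generic fiber is integral. The three projections of $\Omega$ send the big cell into the closed subschemes $H^-$, $\check T$ and $H^+$. So they send all of $H\cap\Omega$ into them, which proves the first claim. The same density argument over $\overline\Q$ gives $H^\pm_{\overline\Q}=\check N^\pm$, whose Hilbert series is $h(s)$.

Being a retract of $H\cap\Omega$, the scheme $H^\pm$ is flat. Each graded piece of $\Z[H^\pm]$ is a quotient of a graded piece of $\Z[U^\pm]$, so it is finitely generated, and therefore free. Hence the Hilbert series does not depend on $\ka$.
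\end{proof}

\begin{lem}\label{smooth}
For every $\ka$ we have $H_\ka=I=R$.
\end{lem}

\begin{proof}
Let $J=(H^+_\ka)_\red$, a smooth group. The projection $I_\red\cap\Omega\to H^+_\ka$ factors through $J$. Its differential at $1$ is the identity on the part of $\Lie I_\red$ of positive degree. As $\Lie I_\red$ surjects onto $\Lie R$, lemma \ref{roots} shows that every positive $\check\alpha$ is a weight of $\Lie J$.

Since $J$ is smooth, the associated graded ring of $\ka[J]$ for the augmentation ideal is the symmetric algebra of $(\Lie J)^*$. So $\ka[J]$ has Hilbert series $\prod(1-s^{2\rho(\beta)})^{-1}$, where $\beta$ runs through the weights of $\Lie J$ with multiplicity. This is at least $h(s)$, coefficient by coefficient. But $\ka[J]$ is a quotient of $\ka[H^+_\ka]$, whose series is $h(s)$. Therefore $H^+_\ka=J$, and this group has dimension $|\check\Delta|/2$. The same holds for $H^-_\ka$.

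By lemma \ref{bigcell}, $H_\ka$ is then smooth at the identity, hence smooth, of dimension $|\check\Delta|+\dim T=\dim R$. As $R$ is the reductive quotient of the connected subgroup $I_\red$, we conclude that $H_\ka^\circ=I=I_\red=R$.

It remains to see that $H_\ka$ is connected. Every component contains an element $g$ that normalizes $\check T_\ka$ and the Borel subgroup of $R$ given by the positive roots. The automorphism of $X$ induced by $g$ preserves the order $\le$ and the set of weights of each $V(\la_i)$. So it fixes each $\la_i$ and is the identity. Then $g$ centralizes $\check T_\ka$, so it lies in $D\cap H_\ka$, which is $\check T_\ka$ by lemma \ref{bigcell}.
\end{proof}

We can now finish the proof of theorem \ref{recognition}. The group scheme $H$ is affine, flat and of finite type, and its geometric fibers are smooth, connected and reductive. So it is a reductive group scheme. By lemma \ref{roots}, it has the split maximal torus $\check T$ and the required root datum.

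By \eqref{generic}, the inclusion $\Z[H]\subset\Z[\tG]$ has torsion cokernel. It stays injective modulo every prime $p$, because $H_\ka=I$ for $\ka=\overline{\mathbb F}_p$. So if $f\in\Z[\tG]$ and $pf\in\Z[H]$, then $pf\in p\,\Z[H]$, and $f\in\Z[H]$ by flatness. The cokernel is therefore zero, and $\tG=H$. \qed

\begin{rmk}
Primitivity of the roots is used only at the end of the proof of lemma \ref{roots}. Some such hypothesis is to be expected, in view of the non-smooth models of $\mathrm{SO}_{2n+1}$ in residue characteristic $2$ constructed in \cite[\S9]{PY}.
\end{rmk}

\section{\bf Identification with the dual group}\label{ident}

We return to the group scheme $\tG$ of proposition \ref{tannaka}.

\begin{thm}\label{main}
The group scheme $\tG$ is isomorphic to $\check G$. Consequently, for every Noetherian commutative ring $\kk$ of finite global dimension, global cohomology gives an equivalence of symmetric monoidal categories
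\[
\Pv_{\GO}(\Gr,\kk)\xrightarrow{\ \sim\ }\Rep(\check G_\kk).
\]
\end{thm}

\begin{proof}
The second statement follows from the first by proposition \ref{tannaka} and theorem \ref{weightfunctors}(c).

Suppose first that the roots of $G$ are primitive. We check the conditions of theorem \ref{recognition}. Take
\[
V(\la)=F(\mathcal I_!(\la,\Z)),\qquad L(\la)=F(\IC(\la,\ka)).
\]
By proposition \ref{characters}, $V(\la)$ is free and both characters are $W$-invariant. Their weights are $\le\la$ by lemma \ref{dimension}(b), and $\la$ occurs once by theorem \ref{weightfunctors}(b). This gives (i) and (ii). If $F(\cA)=F_0(\cA)$, then theorem \ref{weightfunctors}(b) shows that $\cA$ is supported at $L_0$, so it is a sum of copies of $\delta$. This is (iii). Condition (iv) is corollary \ref{semisimple}. So $\tG$ is split reductive with the dual root datum, and $\tG\cong\check G$ by the isomorphism theorem \cite[Exp.~XXIII]{SGA}.

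In general, consider the central isogeny $G\to G'=G_{\mathrm{ad}}\times G/[G,G]$. The roots of $G'$ are primitive, so the theorem holds for $G'$. We mark the objects attached to $G'$ by a prime. The map $\GO\to G'_\cO$ is surjective with finite central kernel. So $\Gr\to\Gr'$ is a homeomorphism onto the union of the components indexed by $X/\Z\check\Delta\subset X'/\Z\check\Delta$. It is compatible with the orbits, with the $S_\nu$, and with the spaces of section \ref{fusion}.

Equivariance for $\GO$ and for $G'_\cO$ are the same condition on perverse sheaves on these components. Indeed, an element of the kernel acts on $\cA\in\Pv(\Z)$ by an automorphism. This automorphism is trivial on $\oH^*(\Gr,\cA)$ because $G$ is connected, so it is the identity because $\oH^*$ is faithful. The equivariant structure therefore descends.

It follows that the rings $E_Z$ for $Z\subset\Gr$, and the maps $\mu$ between them, are the same for $G$ and for $G'$. Now $\Z[\check G']$ is a direct sum of coalgebras indexed by the components of $\Gr'$, and $\Z[\tG]$ is the sum of those indexed by $X/\Z\check\Delta$. Let $A\subset\check T'$ be the finite central subgroup scheme of $\check G'$ with character group $X'/X$. It acts by translation on the summand indexed by $\nu+\Z\check\Delta$ through the character $\nu|_A$. Hence $\Z[\tG]=\Z[\check G']^A$, that is, $\tG=\check G'/A$. This quotient is split reductive with root datum dual to that of $G$ \cite[Exp.~XXII, \S4.3]{SGA}, so it is $\check G$.
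\end{proof}

\end{document}
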